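\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Colouring random Cayley sum graphs]{The chromatic number of random Cayley sum graphs on arbitrary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of order $n$, rank $d$ and $2$-rank $r$, and let $\Gamma_A$ be the Cayley sum graph of a uniformly random set $A \subset G$. We show that with high probability the chromatic number of $\Gamma_A$ has order $n/(\log n + r\log\log n)$, whereas its clique number has order $\log n + d \log\log n$. For odd $n$ there is a phase transition: the chromatic number is asymptotic to $\frac{n}{2\log_2 n}$ when $d$ is much smaller than $\frac{\log n}{\log\log n}$, and to $\frac{n}{4\log_2 n}$ when $d$ is much larger. This answers a question of Green in the negative.
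\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bollob\'as \cite{bollobas} proved that $G(n,\frac12)$ has chromatic number $(1+o(1))\frac{n}{2\log n}$ whp\footnote{Logarithms are to base $2$. A statement holds whp (with high probability) if its probability tends to $1$ along every sequence of groups with $n \to \infty$ that satisfies the stated hypotheses. Constants implied by $\ll$ and $\asymp$ are absolute.}. In other words, the trivial inequality $\chi \geq n/\alpha$, where $\alpha$ is the independence number, is asymptotically an equality. This paper is about what becomes of that fact for Cayley sum graphs. Given a subset $A$ of an abelian group $G$ of order $n$, let $\Gamma_A$ be the graph on $G$ in which distinct $x,y$ are adjacent when $x+y \in A$. Throughout, $A$ is uniformly distributed among all subsets of $G$. In particular $\alpha(\Gamma_A)$ has the same distribution as the clique number $\omega(\Gamma_A)$.

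Green \cite{green} showed that $\chi(\Gamma_A) \leq (1+o(1))\frac{n}{2\log n}$ whp when $n$ is coprime to $6$. By his work with Morris \cite{green-morris}, equality holds for prime $n$. Other groups can have much larger cliques, and Green asked \cite[Question 2]{green} whether the chromatic number always adjusts itself accordingly, so that whp
\begin{equation}\label{question}
\chi(\Gamma_A)\,\omega(\Gamma_A) = (1+o(1))n .
\end{equation}

We determine the order of magnitude of both factors in every abelian group. They turn out to depend on different invariants. Let $d$ be the \emph{rank} of $G$, that is to say its least number of generators. Let $r$ be its \emph{$2$-rank}, so that $G[2] := \{x : 2x = 0\}$ has order $2^r$.

\begin{theorem}\label{order}
Let $G$ be an abelian group of order $n$, rank $d$ and $2$-rank $r$. Then whp
\[ \chi(\Gamma_A) \asymp \frac{n}{\log n + r \log\log n} \qquad\text{and}\qquad \omega(\Gamma_A) \asymp \log n + d\log\log n .\]
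\end{theorem}

For groups of odd order, which include all those in Green's theorem, we obtain an asymptotic formula outside a single critical window.

\begin{theorem}\label{sharp}
Let $G$ be an abelian group of order $n$ and rank $d$.
\begin{enumerate}
\item[(i)] If $d \frac{\log\log n}{\log n} \to 0$, then whp $\chi(\Gamma_A) = (1+o(1))\frac{n}{2\log n}$ and \eqref{question} holds.
\item[(ii)] If $n$ is odd and $d \frac{\log\log n}{\log n} \to \infty$, then whp $\chi(\Gamma_A) = (1+o(1))\frac{n}{4\log n}$.
\item[(iii)] There is an absolute $c>0$ such that, if $n$ is odd, then whp
\[ (1-o(1))\frac{n}{4\log n} + \frac{cn}{\log n + d\log\log n} \leq \chi(\Gamma_A) \leq (1+o(1))\frac{n}{2\log n}. \]
In particular the condition on $d$ in \textup{(ii)} is necessary.
\end{enumerate}
\end{theorem}

For example, let $G = \F_p^m$ with $p$ a fixed odd prime. Then $\chi(\Gamma_A)$ is asymptotically half the chromatic number of $G(n,\frac12)$, and \eqref{question} fails by a factor of order $\log\log n$. By Theorem \ref{order}, no larger failure is possible.

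The constant $\frac14$ has a simple explanation. Call a vertex $x$ \emph{looped} if $2x \in A$; when $n$ is odd, about half of the vertices are looped. Call a set \emph{progression-free} if it contains no $x,y,z$ with $y \neq z$ and $y+z=2x$. Although $\Gamma_A$ has no loops, the looped vertices still matter: if $x$ is looped and $y+z=2x$ with $y \neq z$, then $yz$ is an edge. Hence
\begin{equation}\label{key}
\text{\emph{an independent set of looped vertices is progression-free.}}
\end{equation}
When $n$ is odd and the rank is large, pieces of affine subspaces cover almost all the unlooped vertices with a negligible number of colours. They are of no use for the looped vertices. We shall show that a progression-free independent set has at most $(2+o(1))\log n$ elements, however many subgroups $G$ may have.

\emph{Previous results.} Alon \cite{alon} deduced the bound $\chi \ll n/\log n$ for dense random Cayley graphs from his work with Krivelevich and Sudakov \cite{aks}. Green \cite{green-clique} found that the clique number for $\F_2^m$ has order $\log n\log\log n$. Mrazovi\'c \cite{mrazovic} determined both the clique and chromatic numbers for that group, for most $m$.

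More is known about true Cayley graphs, in which adjacency depends on $x-y$. Conlon, Fox, Pham and Yepremyan \cite{cfpy} proved that $\omega \ll \log n\log\log n$ in every group. For abelian groups, Li \cite{li} recently proved an upper bound of the order stated for $\omega$ in Theorem \ref{order}, and showed that $\omega = (2+o(1))\log n$ under the hypothesis of Theorem \ref{sharp}~(i). Our statements about $\omega$ are sum-graph counterparts of Li's. The new phenomenon concerns $\chi$, and it is absent for true Cayley graphs on $\F_p^m$ (see the remark in Section \ref{sec-subspaces}).

Several ideas are borrowed. Passing to a thin subset in Section \ref{sec-generic} follows \cite{green}, and counting sets by their Freiman homomorphisms follows \cite{green-clique}. That a forbidden linear pattern can remove the factor $\log\log n$ was exploited in \cite{cfpy}, for specially designed generating sets. Lemma \ref{structure} is related to a theorem of Fox and Pham on groups of bounded exponent, described in \cite{cfpy}. The trace inequality in Lemma \ref{small-doubling} is adapted from \cite{li}.

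\emph{Notation.} We write $L := \log n$ and assume that $n$ is large. Note that $r \leq d \leq L$. As in \cite{green}, $E[X]$ is the set of sums of two distinct elements of $X$, so $X$ is independent with probability $2^{-|E[X]|}$. Put $K(X) := |X+X|/|X|$. We freely use the Pl\"unnecke--Ruzsa inequality \cite[Chapter 6]{tao-vu}: any signed sum of $j$ copies of $X$ has at most $K(X)^j|X|$ elements.

\section{Unstructured colour classes}\label{sec-generic}

We need Green's upper bound for all induced subgraphs and with no condition on $n$. If one leaves a little room in the size of the independent sets, Janson's inequality gives this quickly.

\begin{proposition}\label{generic}
Fix $0<\delta<\frac1{10}$. Whp every $S \subset G$ with $|S| \geq n/L^2$ contains an independent set of size $k := \lfloor (2-4\delta)L\rfloor$. Consequently, whp every $W \subset G$ induces a subgraph of chromatic number at most $(|W|+o(n))/2L$.
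\end{proposition}

\begin{proof}
The second statement follows from the first by removing independent sets until fewer than $n/L^2$ vertices remain, since $\delta$ is arbitrary.

Put $N := \lceil n^{1-\delta}\rceil$. Call $T \subset G$ \emph{thin} if $|T|=N$ and each $g \in G$ is the sum of at most $n^{1-3\delta/2}$ unordered pairs of distinct elements of $T$. Every $S$ as in the statement has a thin subset. Indeed, retain each element of $S$ independently with probability $2N/|S|$. The pairs with a given sum are disjoint, so the number retained is binomial with mean $O(n^{1-2\delta}L^4)$. By Chernoff's bound, with positive probability all these numbers are at most $n^{1-3\delta/2}$ and at least $N$ elements are retained.

Fix a thin set $T$. Let $\mathcal{X}$ be the set of $k$-tuples of distinct elements of $T$ whose $\binom k2$ pairwise sums are distinct. Then $|\mathcal{X}| \geq (1-O(k^4/N))N^k \geq \frac12N^k$. By Janson's inequality \cite[Theorem 2.14]{jlr}, the probability that no member of $\mathcal{X}$ is independent is at most $e^{-1/2\Delta}$, where
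\[ \Delta := \E_{X,Y \in \mathcal{X}}\, 2^{|E[X]\cap E[Y]|}1_{E[X]\cap E[Y] \neq \emptyset}. \]

Fix $X \in \mathcal{X}$ and choose $y_1,\dots,y_k \in T$ independently and uniformly. Let $F$ be the graph on $\{1,\dots,k\}$ in which $ij$ is an edge if $y_i \neq y_j$ and $y_i+y_j \in E[X]$. Then $\Delta \leq 2\max_X \E\, 2^{e(F)}1_{e(F)\geq1}$. We split this expectation according to the number $f$ of edges in a spanning forest of $F$, noting that $e(F) \leq \binom{f+1}{2}$.

Since $T$ is thin, the contribution of $f=1$ is
\[ O(k^4 n^{1-3\delta/2}/N^2) = O(k^4n^{-1+\delta/2}). \]
In general there are at most $k^{2f}$ forests with $f$ edges, and each lies in $F$ with probability at most $(k^2/N)^f$. So the contribution of a given $f$ is at most
\[ \big(k^4 2^{(f+1)/2}/N\big)^f. \]
The bracket is at most $n^{-3/4}$ when $f < 4/\delta$. It is always at most $n^{-\delta/2}$, because $f+1 \leq k$. Thus each $f \geq 2$ contributes at most $n^{-3/2}$.

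It follows that $\Delta \ll k^4n^{-1+\delta/2}$. There are at most $n^N = \exp(n^{1-\delta+o(1)})$ thin sets, so a union bound completes the proof.
\end{proof}

\section{Counting sets by their homomorphisms}

For $X \subset G$, let $U(X)$ be the abelian group with a generator $e_x$ for each $x \in X$ and a relation $e_x+e_y=e_z+e_w$ whenever $x+y=z+w$. There is a homomorphism $U(X) \to G$ taking $e_x$ to $x$. Hence the $e_x$ form a copy of $X$ with exactly the same additive quadruples, and we may regard $X$ as a generating subset of $U(X)$ without changing $K(X)$. Define
\[ h(X) := \log|\Hom(U(X),G)| .\]

\begin{lemma}\label{containers}
Let $k \geq 2$, $K \geq 1$ and $b \geq 0$. There is a family of at most $2^{b+O(\sqrt{Kk}\log k)}$ subsets of $G$, each of size at most $K^3k$, such that every $X \subset G$ with $|X|=k$, $K(X) \leq K$ and $h(X) \leq b$ lies in one of them.
\end{lemma}

\begin{proof}
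Choose $x_1,x_2,\ldots \in X$ for as long as possible, subject to
\[ x_i \notin X_{i-1}+X_{i-1}-X_{i-1}, \qquad\text{where } X_j := \{x_1,\dots,x_j\}. \]
Suppose we stop after $\ell \leq k$ steps. Then $X$ lies in $X_\ell+X_\ell-X_\ell$, a set of size at most $K^3k$. The sums $x_i+x_j$ with $j<i$ are distinct, so $\ell \ll \sqrt{Kk}$. It remains to count the possibilities for $X_\ell$.

Eliminating the generators outside $X_\ell$ gives $U(X) = \Z^\ell/\Lambda$, where $\Lambda$ is generated by vectors of $\ell^1$-norm at most $12$. By Hadamard's inequality, a maximal linearly independent set of these generates a sublattice of index at most $12^\ell$ in $\Lambda$. Adjoining a generator that is not yet in the sublattice at least halves the index. So $5\ell$ of the vectors suffice to generate $\Lambda$, and there are at most $(2\ell+1)^{60\ell}$ possibilities for it. Given $\Lambda$, the set $X_\ell$ is determined by one of at most $2^b$ homomorphisms $\Z^\ell/\Lambda \to G$.
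\end{proof}

To estimate $h(X)$ we use three known results.

\begin{enumerate}
\item[(A)] (Even-Zohar \cite{even-zohar} for $p=2$; Even-Zohar and Lovett \cite{ezl} for odd $p$.) There is an absolute constant $C_0$ such that, for any prime $p$ and any nonempty $Z \subset \F_p^m$ with $K(Z) \leq K$, the affine span of $Z$ has at most $p^{2K+C_0}|Z|$ elements.
\item[(B)] (Sanders \cite{sanders}.) Let $X$ be a finite nonempty subset of an abelian group, with $K(X) \leq K$. Then $X+X-X-X$ contains a set $H+P$ of size at least $\exp(-O(\log^7 2K))|X|$, where $H$ is a finite subgroup and $P$ is a generalised arithmetic progression of dimension $O(\log^7 2K)$.
\item[(C)] (Croot, Lev and Pach \cite{clp}; Ellenberg and Gijswijt \cite{eg}.) A progression-free subset of $(\Z/4\Z)^j$, or of $\F_p^j$ with $p$ an odd prime, has density at most $3e^{-j/18}$.
\end{enumerate}

To see that (C) is uniform in $p$, recall that the density bound in \cite{eg} is three times the probability that $j$ independent uniform elements of $\{0,\dots,p-1\}$ have sum at most $(p-1)j/3$. Now apply Hoeffding's inequality.

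The leading coefficient $2$ in the next lemma is what will give us sharp constants.

\begin{lemma}\label{structure}
Let $X$ be a finite nonempty set generating an abelian group $U$, and put $K := K(X)$. There is a finite subgroup $H \leq U$ with $|X+H| \leq K^5|X|$ such that $U/H$ has rank at most $2K+O(\log^7 2K)$.
\end{lemma}

\begin{proof}
Take $H$ and $P$ from (B). Then $|X+H| \leq |X+H+P| \leq K^5|X|$. Let $U_0$ be generated by $H$ and the $O(\log^7 2K)$ common differences of $P$. Translates of $H+P$ by elements of distinct cosets of $U_0$ are disjoint. Therefore $X$ meets at most $K^5|X|/|H+P| \leq \exp(O(\log^7 2K))$ cosets of $U_0$.

It suffices to bound the rank $m$ of $U/U_0$. For some prime $p$ there is a surjective homomorphism $\pi : U \to \F_p^m$ vanishing on $U_0$. The set $Y := \pi(X)$ has affine dimension at least $m-1$, and $\log|Y| \ll \log^7 2K$. Let $Y_i$ be the set of points with at least $i$ preimages in $X$. Every point of $Y_i+Y$ has at least $i$ preimages in $X+X$, and so
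\[ \sum_{i\geq1}|Y_i+Y| \leq |X+X| = K\sum_{i\geq1}|Y_i| .\]
Thus there is a nonempty $Y' \subset Y$ with $|Y'+Y| \leq K|Y'|$.

Now consider
\[ Z := (Y'\times\F_p^N)\cup(Y\times\{0\}) \subset \F_p^{m+N}. \]
We have $|Y'|p^N \leq |Z| \leq |Y|p^N$ and $|Z+Z| \leq K|Y'|p^N+|Y|^2$. Hence $K(Z) \leq K+1$ when $N$ is large. The affine span of $Z$ has dimension at least $m-1+N$, so (A) gives $p^{m-1} \leq p^{2K+2+C_0}|Y|$. The result follows.
\end{proof}

Say that $X$ is \emph{$\eta$-free} if it has a progression-free subset of size at least $\eta|X|$, where $0<\eta\leq1$. For such sets the rank of $G$ can be replaced by its $2$-rank.

\begin{proposition}\label{homs}
Let $X \subset G$ have size $k \geq 2$, and put $K := K(X)$. Then
\[ h(X) \leq \big(2K+O(\log^7 2K)\big)L+6d\log k. \]
If $X$ is $\eta$-free, then
\[ h(X) \leq \big(2K+O(\log^7(2K/\eta))\big)L+6r\log k. \]
\end{proposition}

\begin{proof}
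Apply Lemma \ref{structure} in $U(X)$. A homomorphism to $G$ is determined by its restriction to $H$ and its values at $2K+O(\log^7 2K)$ further elements. Since $K \leq k$ we have $|H| \leq k^6$. Since $G$ is a sum of $d$ cyclic groups we have $|\Hom(H,G)| \leq |H|^d$. This proves the first bound.

Now let $X' \subset X$ be progression-free with $|X'| \geq \eta k$. It remains progression-free in $U(X)$, and it has density at least $\eta K^{-5}$ in $X+H$. Write $H$ as a sum of cyclic groups of prime power order. Let $H_0$ be the sum of the factors of order $2$, and let $H_1$ be the sum of the others.

If $H_1$ has rank $j$, then it has a subgroup isomorphic to $(\Z/4\Z)^j$ or to $\F_p^j$ with $p$ odd. The set $X+H$ is a union of cosets of this subgroup, so $X'$ has density at least $\eta K^{-5}$ in one of them. By (C), $j \ll \log(2K/\eta)$. Finally,
\[ |\Hom(H,G)| \leq |H_0|^r n^j \leq k^{6r}n^j, \]
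which proves the second bound.
\end{proof}

\section{Ruling out large independent sets}

We begin with sets whose doubling exceeds a large constant.

\begin{proposition}\label{large-doubling}
For $\eps,\eta \in (0,1]$ there is an integer $K_0 = K_0(\eps,\eta)$ such that the following hold whp.
\begin{enumerate}
\item[(i)] No independent set $X$ of size $\lceil(2+\eps)L+d\log L\rceil$ has $K(X) \geq K_0$.
\item[(ii)] No $\eta$-free independent set $X$ of size $\lceil(2+\eps)L+r\log L\rceil$ has $K(X) \geq K_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In either case let $k$ be the stated size. We have $L \leq k/(2+\eps)$ and $\log k \leq 2\log L$. By Proposition \ref{homs}, a set of the relevant kind with $K(X)=K$ satisfies
\[ h(X) \leq \Big(\frac{2K}{2+\eps}+O(\log^7(2K/\eta))\Big)k .\]
A set of size at most $K^3k$ has at most $(eK^3)^k$ subsets of size $k$, and $|E[X]| \geq (K-1)k$. By Lemma \ref{containers}, the expected number of such $X$ that are independent is therefore at most $2^{\theta k}$, where
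\[ \theta = -\frac{\eps K}{2+\eps}+O\big(\sqrt K+\log^7(2K/\eta)\big). \]
For $K \geq K_0$ we have $\theta \leq -1$, and there are at most $k^2$ possible values of $K$.
\end{proof}

\begin{corollary}\label{crude}
Whp every independent set has size $O(L+d\log L)$, and every progression-free independent set has size $O(L+r\log L)$.
\end{corollary}

\begin{proof}
We claim that any set $X$ of large size $m$ has a subset $Y$ with $|Y| \ll \sqrt m$ and $|E[Y]| \geq m/3$. Suppose that $Y \subset X$ satisfies $|Y| \leq m/6$ and $|E[Y]|<m/3$. For each $y \in Y$, at least $m/2$ elements $x \in X\setminus Y$ have $x+y \notin E[Y]$. So adjoining a suitable $x$ to $Y$ creates at least $|Y|/2$ new sums. Starting from a singleton and repeating this proves the claim.

Take $\eps=\eta=1$ in Proposition \ref{large-doubling}, and let $k$ be either of the two sizes there. By the claim, any set of size $3K_0k$ has a subset of size $k$ with doubling at least $K_0$. Both independence and progression-freeness pass to subsets, so the corollary follows.
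\end{proof}

To avoid losing the factor $3K_0$, we must deal with sets of bounded doubling. In a group of odd order, large $\eta$-free sets of this kind do not exist.

\begin{corollary}\label{odd}
Fix $\eps,\eta \in (0,1]$ and suppose that $n$ is odd. Whp there is no $\eta$-free independent set of size $\lceil(2+\eps)L\rceil$.
\end{corollary}

\begin{proof}
Let $X$ be an $\eta$-free set of this size, and let $Y \subset X$ be progression-free with $|Y| \geq \eta|X|$. Then $K(X) \geq \eta K(Y)$. As $r=0$, by Proposition \ref{large-doubling}~(ii) it is enough to show that $K(Y) \to \infty$.

This is a standard application of triangle removal. On disjoint copies of $Y$, $Y+Y$ and $Y+Y+Y$, form the union of the triangles $(v,v+x,v+2x)$ with $v,x \in Y$. These are edge-disjoint because $n$ is odd. Any triangle in the union yields $x,y,z \in Y$ with $y+z=2x$, whence $x=y=z$, so there are no further triangles. We have a graph on at most $3K(Y)^3|Y|$ vertices with $3|Y|^2$ edges, each lying in exactly one triangle. Ruzsa and Szemer\'edi \cite{rs} proved that such a graph on $N$ vertices has $o(N^2)$ edges. Hence $K(Y) \to \infty$.
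\end{proof}

In a group of small rank, sets of bounded doubling do exist but are unlikely to be independent. Here we use one further result.

\begin{enumerate}
\item[(D)] (Li \cite[Theorem 3.3]{li}.) If $|Y| \geq 2$, then the torsion subgroup of $U(Y)$ has order at most $(2|Y|)^{C|Y-Y|/|Y|}$, where $C$ is absolute.
\end{enumerate}

\begin{lemma}\label{small-doubling}
If $d\log L = o(L)$, then whp $\alpha(\Gamma_A) \leq (2+o(1))L$.
\end{lemma}

\begin{proof}
Fix $\eps \in (0,1]$. Put $k := \lceil(2+\eps)L+d\log L\rceil$ and $K_0 := K_0(\eps,1)$. By Proposition \ref{large-doubling}~(i) we need only exclude independent sets $X$ with $|X|=k$ and $K(X) \leq K_0$. Constants in $O(\cdot)$ may depend on $K_0$ in this proof.

We first clean up $X$. For $Y \subset X$, let $\nu_Y(s)$ be the number of unordered pairs of distinct elements of $Y$ with sum $s$. Call $s$, and the pairs representing it, \emph{popular in $Y$} if $\nu_Y(s) \geq \tau := \lceil\sqrt k\rceil$. Starting with $Y=X$, repeatedly delete a vertex that lies in at least $k^{3/4}$ currently unpopular pairs. Each deletion lowers $\sum_s\min(\nu_Y(s),\tau)$ by at least $k^{3/4}$, and this quantity is initially at most $K_0k\tau$. We therefore stop at a set $Y$ of size $k-O(k^{3/4})$, with $K(Y) \leq 2K_0$, in which every vertex lies in fewer than $k^{3/4}$ unpopular pairs.

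Let $\Sigma$ be the set of popular sums of $Y$, and let $D \geq 1$ be the free rank of $U(Y)$. We claim that
\begin{equation}\label{trace}
|\Sigma| \geq (\tfrac12-o(1))Dk .
\end{equation}
Regard $\Hom(U(Y),\R)$ as a $D$-dimensional subspace of $\R^Y$, and let $\Pi$ be the orthogonal projection onto it. The vector $\Pi1_{\{x,y\}}$ depends only on $x+y$. The $\nu_Y(s)$ pairs with sum $s$ are disjoint, so if $Y_s$ is their union then
\[ \sum_{\{x,y\}:\,x+y=s}\|\Pi1_{\{x,y\}}\|^2 = \frac{\|\Pi1_{Y_s}\|^2}{\nu_Y(s)} \leq 2 .\]
Summing over $s \in \Sigma$ gives $\tr(\Pi M) \leq 2|\Sigma|$, where $M$ is the sum of the matrices $1_{\{x,y\}}1_{\{x,y\}}^{T}$ over popular pairs. The corresponding sum over all pairs has least eigenvalue $|Y|-2$. The sum over unpopular pairs has norm at most $2k^{3/4}$. Thus $\tr(\Pi M) \geq (1-o(1))kD$, which proves \eqref{trace}.

Next, there is a set $Y' \subset Y$ with $|Y'| \leq k^{4/5}$ and $E[Y'] \supset \Sigma$. Indeed, if each element is retained with probability $\frac12k^{-1/5}$, then a given popular sum is lost with probability at most $\exp(-\frac14k^{1/10})$.

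By (D), $h(Y) \leq DL+O(d\log k) = DL+o(k)$. Applying Lemma \ref{containers} to $Y$, we see that for a given $D$ there are at most $2^{DL+o(k)}$ possibilities for $Y'$. If $X$ is independent then so is $Y'$. By \eqref{trace}, the probability that this occurs for some $X$ is at most
\[ \sum_{D=1}^k 2^{DL-(1/2-o(1))Dk}. \]
This tends to zero, since $L \leq k/(2+\eps)$.
\end{proof}

\section{Structured colour classes}\label{sec-subspaces}

We now construct large independent sets from subspaces. Write $G[p] := \{x : px=0\}$.

\begin{lemma}\label{second}
Let $p$ be a prime with $G[p] \cong \F_p^\lambda$, where $\lambda \geq \sqrt L$. Let $V$ be an $\F_p$-vector space with $|V| \leq L^3$, and let $\Phi$ be the set of injective linear maps $V \to G[p]$. Suppose that $Q \subset V\setminus\{0\}$ has size at most $\frac1{10}\lambda\log L$, and that $g \in G$. Let $N$ be the number of $\phi \in \Phi$ for which $g+\phi(Q)$ is disjoint from $A$. Then
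\[ \E N = 2^{-|Q|}|\Phi| > 0 \qquad\text{and}\qquad \operatorname{Var}N \leq 2^{-\lambda/5}(\E N)^2 .\]
\end{lemma}

\begin{proof}
At least half of all linear maps are injective, since $|V|p^{-\lambda} \leq \frac12$. The formula for the mean is clear, and
\[ \frac{\operatorname{Var}N}{(\E N)^2} = \E_{\phi,\psi\in\Phi}\big(2^{|\phi(Q)\cap\psi(Q)|}-1\big). \]
Fix $\psi$ and let $\phi$ be a uniformly random linear map. Suppose that exactly $s \geq 1$ vectors of $Q$ are mapped into $\psi(Q)$. Among them are $j := \lceil\log_p(s+1)\rceil$ linearly independent ones. So this event has probability at most
\[ (|Q|^2p^{-\lambda})^j \leq p^{-\lambda j/2} \leq (s+1)^{-\lambda/2}. \]
The inequality $s \leq \frac{\lambda}{4}\log(s+1)$ holds at $s=1$ and at $s=\frac1{10}\lambda\log L \geq \sqrt L$. By concavity it holds in between. Therefore
\[ \frac{\operatorname{Var}N}{(\E N)^2} \leq 2\sum_{s=1}^{|Q|}2^s(s+1)^{-\lambda/2} \leq 2\sum_{s\geq1}(s+1)^{-\lambda/4} \leq 2^{-\lambda/5}. \qedhere \]
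\end{proof}

Cosets of subgroups of $G[2]$ are progression-free, so they can be used for looped and unlooped vertices alike.

\begin{proposition}\label{two}
If $r\log L \geq L$, then whp $\chi(\Gamma_A) \ll n/(r\log L)$.
\end{proposition}

\begin{proof}
Take an $\F_2$-vector space $V$ with $\frac1{20}r\log L<|V| \leq \frac1{10}r\log L$. For each coset $x+G[2]$, apply Lemma \ref{second} with $g=2x$ and $Q=V\setminus\{0\}$. With probability at least $1-2^{-r/5}$ there is $\phi \in \Phi$ such that $2x+\phi(Q)$ misses $A$. In that case every coset of $\phi(V)$ inside $x+G[2]$ is independent. By Markov's inequality, whp at most $n/L^2$ vertices lie in cosets $x+G[2]$ for which no such $\phi$ exists. Give each of those vertices its own colour.
\end{proof}

\begin{proposition}\label{cover}
If $d\log L \geq L$, then whp $\alpha(\Gamma_A) \gg d\log L$. If moreover $(d\log L)/L \to \infty$, then whp all but $o(n)$ of the unlooped vertices can be covered by $o(n/L)$ independent sets.
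\end{proposition}

\begin{proof}
Choose a prime $p$ with $G[p] \cong \F_p^d$. Since $p^d \leq n$, we have $p \leq L$. Put $k := \lfloor\frac1{20}d\log L\rfloor$, define $t$ by $p^{t-1} \leq k<p^t$, and set
\[ V := \F_p^t, \qquad P := \F_p^{t-1}\times\{0,1,\dots,\lfloor k/p^{t-1}\rfloor-1\} \subset V. \]
Then $|V| \leq L^3$, $k/2 \leq |P| \leq k$ and $|P+P| \leq 2k$. For $x \in G$ and $u \in P$, let $N(x,u)$ be the random variable of Lemma \ref{second} with
\[ g=2x \qquad\text{and}\qquad Q=(P+P-2u)\setminus\{0\}. \]
All these variables have the same mean $\mu$, and
\begin{equation}\label{conc}
\E|N(x,u)-\mu| \leq 2^{-d/10}\mu .
\end{equation}

In particular $N(0,0)>0$ whp. Choose $P' \subset P$ of size at least $|P|/2$ in which no two distinct elements sum to zero. If $\phi$ is counted by $N(0,0)$, then $\phi(P')$ is independent. This proves the first assertion.

Let $\mathcal{F}$ be the set of pairs $(y,\phi) \in G\times\Phi$ for which $2y+\phi(P+P)$ misses $A$. Each such pair gives an independent set $y+\phi(P)$. Suppose that $x$ is unlooped and that $\phi$ is counted by $N(x,u)$. Then $(x-\phi(u),\phi)$ belongs to $\mathcal{F}$, and its independent set contains $x$. So $x$ is covered by at least $\sum_{u\in P}N(x,u)$ members of $\mathcal{F}$.

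By \eqref{conc} and Markov's inequality, whp
\[ |\mathcal{F}| \leq \sum_yN(y,0) \leq 2n\mu, \]
and $\sum_uN(x,u) \geq \frac12|P|\mu$ for all but $o(n)$ values of $x$. Fix such an $A$. A uniformly random member of $\mathcal{F}$ covers each nonexceptional unlooped vertex with probability at least $|P|/4n$. Under the second hypothesis $|P|/L \to \infty$. Sample $\lceil n/\sqrt{L|P|}\rceil = o(n/L)$ members independently. Each such vertex is then missed with probability at most $\exp(-\frac14\sqrt{|P|/L}) = o(1)$, so some sample has the required property.
\end{proof}

\emph{Remark.} When $g=0$ and $Q=V\setminus\{0\}$, the variance bound of Lemma \ref{second} also holds for a random symmetric set $A$, with the same proof. So for fixed $p$ the true random Cayley graph on $\F_p^m$ has an independent subspace of size $\Omega_p(L\log L)$ whp. Its cosets form a colouring with $O_p(n/(L\log L))$ colours. For odd $p$, Theorem \ref{sharp} thus shows that the chromatic numbers in the two models have different orders of magnitude.

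\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{order}]
Corollary \ref{crude} and Propositions \ref{generic} and \ref{cover} give $\alpha(\Gamma_A) \asymp L+d\log L$ whp, and hence the same for $\omega(\Gamma_A)$. The upper bound for $\chi(\Gamma_A)$ follows from Propositions \ref{generic} and \ref{two}.

For the lower bound, suppose first that $r>L/2$. Then $d \leq 2r$, and $\chi \geq n/\alpha$ suffices. Otherwise the subgroup $\{2x : x \in G\}$ has order $n/2^r \geq \sqrt n$. Whp at least a third of it lies in $A$, so at least $n/3$ vertices are looped. By \eqref{key} and Corollary \ref{crude}, a colour class contains only $O(L+r\log L)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (i) follows from Proposition \ref{generic}, Lemma \ref{small-doubling} and the inequality $\chi \geq n/\alpha$. From now on let $n$ be odd, so that whp $(\frac12+o(1))n$ vertices are looped.

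The upper bound in (iii) is contained in Proposition \ref{generic}. For the lower bound, fix $0<\eps<\frac14$ and consider an optimal colouring. It has at most $n/L$ classes. Call a class \emph{large} if it has at least $k := \lceil(2+\eps)L\rceil$ elements, and \emph{small} otherwise.

A large class contains fewer than $\eps L$ looped vertices. If not, then by \eqref{key} it would have an $(\eps/3)$-free subset of size $k$, contrary to Corollary \ref{odd}. Hence the large classes contain at most $\eps n$ looped vertices between them, and the number $w$ of vertices in small classes is at least $(\frac12-2\eps)n$.

By Corollary \ref{crude}, every class has size at most $a := C(L+d\log L)$, for an absolute constant $C \geq 3$. Therefore
\[ \chi(\Gamma_A) \geq \frac{w}{(2+\eps)L}+\frac{n-w}{a} \geq \frac{(\frac12-2\eps)n}{(2+\eps)L}+\frac{n}{2a}, \]
since the middle expression increases with $w$. As $\eps$ is arbitrary, this proves (iii), and with it the lower bound in (ii).

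For the upper bound in (ii), use Proposition \ref{cover} to colour all but $o(n)$ of the unlooped vertices with $o(n/L)$ colours. At most $(\frac12+o(1))n$ vertices remain. Proposition \ref{generic} colours them with $(1+o(1))\frac{n}{4L}$ further colours.
\end{proof}

\section{Further questions}

Theorem \ref{order} covers every abelian group, but the leading constant remains undetermined in two regimes.

\begin{question}
What is the asymptotic value of $\chi(\Gamma_A)$ when $n$ is odd and $d \asymp \frac{\log n}{\log\log n}$? Does every number in $[\frac14,\frac12]$ occur as a limit of $\chi(\Gamma_A)\frac{\log n}{n}$?
\end{question}

\begin{question}
What is the asymptotic value for general groups of even order and large rank, such as $\F_2^m\times\F_3^m$?
\end{question}

Everything here concerns density $\frac12$. We make no progress on Alon's conjectures \cite{alon,cfpy} about sparse random Cayley graphs and about Ramsey Cayley graphs.

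\end{document}
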